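\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\s}{\boldsymbol{s}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\eff}{\mathrm{eff}}
\allowdisplaybreaks

\begin{document}

\title{Spontaneous chiral effects in interacting\\ classical spinning gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a rotating gas of classical spinning particles with isotropic ferromagnetic exchange. The spin polarization of the ideal gas vanishes in the thermodynamic limit. We prove that it remains of order unity at low temperature if the exchange has a tail $r^{-\sigma}$ with $\sigma<6$, whatever the spin-independent forces are. The exponent $6$ cannot be increased in this statement. For weak exchange of large but finite range, we prove that rotation drives a dilute paramagnetic gas into a ferromagnetic state. In the limit of large range, we obtain the thermodynamic potential, the polarization profile, the critical angular velocity, and a $3/2$ law for the onset of polarization.
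\end{abstract}

\section{Introduction}

The equilibrium of a rotating body is described by the canonical distribution of Gibbs \cite{Gibbs}, in which the angular velocity is conjugate to the total angular momentum. Spin contributes to this momentum, so rotation polarizes matter. Barnett observed the effect in ferromagnets \cite{Barnett}. The phenomena caused by the coupling of spin to rotation are now known as chiral effects.

Bubenchikov, Kaparulin and Nosyrev \cite{BKN} developed a classical theory of these effects for the ideal gas. They computed the distribution of spins and the partition function, and estimated the chiral corrections at about $10^{-12}$ in favorable conditions. They also raised the question of phase transitions under rotation and an external field. The theory was later extended to the relativistic gas \cite{Rel}, and a rotation-induced transition was found in a planar ideal gas of continuous helicity particles \cite{Hel}. On the quantum side, recent studies treat the free Fermi gas \cite{AS} and spin condensates in the NJL model \cite{NJL}.

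A gas of interacting classical spins is a Heisenberg fluid. Its mean-field theory is well known \cite{HI}, but exact results are harder to obtain. Order has been proved for continuum gases with Ising, Potts, scalar and planar spins \cite{GG,GH,DKK,RZ}. These proofs use percolation and the monotonicity of correlations in the couplings, a tool that is not available for spins on $\mathbb S^2$. The classical results for such spins concern lattices and use reflection positivity \cite{FSS,FILS,CSZ}. The recent proof of magnetization in the quantum Heisenberg ferromagnet \cite{OAI} also concerns a lattice. We know of no earlier proof of order in a continuum gas with spins on $\mathbb S^2$ and integrable isotropic pair exchange.

In this article we give such a proof and apply it to the rotating gas. The main tool is an estimate for the angle between the total spins of two groups of particles. It depends neither on the sizes of the groups nor on the positions of the other particles. Its derivation uses the embedding of an Ising model into a vector model, familiar from Wolff's algorithm \cite{Wolff}. The idea of summing losses over dyadic scales goes back to Dyson \cite{Dyson}; see also \cite{KP}. For exchange of large range, we combine the estimate with the coarse graining of Lebowitz and Penrose \cite{LP}, using smoothed densities as in \cite{LMP}.

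Section 2 defines the model. Section 3 proves a lower bound on the polarization for arbitrary spin-independent forces (Theorem 1). Section 4 constructs the thermodynamics for exchange of large range and finds the critical angular velocity (Theorem 2). Section 5 gives conditions under which the gas remains paramagnetic (Theorem 3), and completes the proof of the phase transition. The last section collects the results and their limitations.

\section{Phase space and interaction}

We use the one-particle phase space $\mathbb R^6\times\mathbb S^2$ of \cite{BKN}. A particle of mass $m$ has position $\q$, momentum $\boldsymbol p$, and spin angular momentum $\hbar\Sigma\s$, where $|\s|=1$ and $\Sigma=\sqrt{S(S+1)}$. The invariant measure is $2\Sigma\,d\q\,d\boldsymbol p\,d\s/(2\pi\hbar)^3$, with $d\s$ the normalized uniform measure on the sphere.

The reservoir is a cylinder of radius and height $R$, rotating about the third axis with angular velocity $\Omega$. Its volume is $V=\pi R^3$, and the concentration is $n=N/V$. The particles are neutral and have magnetic moment $\mu_m\s$. In an axial magnetic field $B$, the energy is
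\begin{equation}
E=\sum_i\frac{p_i^2}{2m}+U(\q_1,\dots,\q_N)-\sum_{i<j}J(|\q_i-\q_j|)\,\s_i\cdot\s_j-\mu_mBM^3 .
\end{equation}
Here $\M=\sum_i\s_i$, and the exchange $J\ge0$ is bounded. The spin-independent potential $U$ is arbitrary, provided that the partition function is finite and nonzero. It may include hard cores, attraction, and external forces at rest in the rotating frame.

At temperature $\theta$, the momenta can be integrated out of the Gibbs distribution by completing the square. The remaining weight is
\begin{equation}\label{W}
W=\exp\Big(-\frac U\theta+\frac1\theta\sum_{i<j}J(|\q_i-\q_j|)\,\s_i\cdot\s_j+y\sum_iv(\q_i)+hM^3\Big),
\end{equation}
where $v(\q)=\min\{((q^1)^2+(q^2)^2)/R^2,1\}$ and
\begin{equation}
x=\frac{\hbar\Omega}\theta,\qquad y=\frac{m\Omega^2R^2}{2\theta},\qquad h=x\Sigma+\frac{\mu_mB}\theta .
\end{equation}
The thermodynamic potential is
\begin{equation}\label{Phi}
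\Phi=-\theta N\ln\frac{2\Sigma(2\pi m\theta)^{3/2}}{(2\pi\hbar)^3}-\theta\ln Q,\qquad Q=\frac1{N!}\int W\prod_id\q_i\,d\s_i .
\end{equation}
Our main observable is the polarization $P=\langle M^3\rangle/N$. The spin angular momentum of the gas equals $\hbar\Sigma NP$. We write
\begin{equation}
\Lambda(b)=\ln\frac{\sinh b}b,\qquad L(b)=\Lambda'(b)=\coth b-\frac1b .
\end{equation}
For the ideal gas, $P=L(h)$ \cite{BKN}.

By the \emph{thermodynamic limit} we mean
\begin{equation}\label{TL}
R\to\infty,\qquad N/V\to n,\qquad \theta,\ y\ \text{fixed},\qquad h\to+0,\qquad hN\to\infty .
\end{equation}
The last two conditions hold automatically for pure rotation ($B=0$, $\Omega>0$). Indeed, fixing $y$ gives $h\propto R^{-1}$ and $hN\propto R^2$. Thus the ideal gas loses its polarization in this limit. We call a polarization that survives \emph{spontaneous}.

\section{Distribution of spins}

In this section $\langle\cdot\rangle_q$ denotes the average over spins at fixed positions. It does not depend on $U$ or $y$. Let $J_*(r)=\inf_{r'\le r}J(r')$, and define the effective exchange at distance $d$ by
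\begin{equation}\label{Jeff}
\frac1{\sqrt{J_\eff(d)}}=3d^3\int_d^\infty\frac{dr}{r^4\sqrt{J_*(r)}} .
\end{equation}
The right hand side is a weighted mean of $J_*^{-1/2}$ over $r\ge d$, so $J_\eff(d)\le J_*(d)$. If $J_*(r)\ge J_0(d/r)^\sigma$ for $r\ge d$ and $\sigma<6$, then $J_\eff(d)\ge(1-\sigma/6)^2J_0$.

\begin{theorem}
Let $d=\sqrt3\,(8/\pi n)^{1/3}$. For every $U$, $N$, $y$ and $h\ne0$,
\begin{equation}\label{T1}
\operatorname{sgn}(h)\,P\ \ge\ 1-\frac{27}2\sqrt{\frac\theta{J_\eff(d)}}-\frac1{|h|N}.
\end{equation}
The same bound holds for every fixed configuration of positions.
\end{theorem}

We use three standard facts about the Ising model with weight $\exp(\sum_{i<j}K_{ij}\tau_i\tau_j+\sum_ih_i\tau_i)$, where $\tau_i=\pm1$ and $K_{ij},h_i\ge0$.
\begin{itemize}
\item[(a)] The partition function is a power series in the $K_{ij}$ with nonnegative coefficients. Hence it does not increase if the $K_{ij}$ are replaced by real numbers $K'_{ij}$ with $|K'_{ij}|\le K_{ij}$.
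\item[(b)] The mean $\langle\tau_i\rangle$ is nonnegative and nondecreasing in all couplings and fields \cite{KS}.
\item[(c)] The mean $\langle\tau_i\rangle$ is at most $\sum K_{i_0i_1}\cdots K_{i_{k-1}i_k}h_{i_k}$, summed over all $k\ge0$ and all sequences of distinct indices with $i_0=i$. This is Fisher's bound \cite{Fisher}, with the field represented by an extra spin.
\end{itemize}

These facts apply to the gas in the following way. Take a unit vector $\bnu$ with $h\nu^3\ge0$, and write $\s_i=\tau_it_i\bnu+\s_i^\perp$, where $t_i=|\s_i\cdot\bnu|$. When the positions and all $t_i$, $\s_i^\perp$ are fixed, the signs $\tau_i$ form an Ising model with
\begin{equation}\label{emb}
K_{ij}=t_it_jJ(|\q_i-\q_j|)/\theta,\qquad h_i=h\nu^3t_i .
\end{equation}

For a set $A$ of particles, put $\M_A=\sum_{i\in A}\s_i$. The next statement bounds the spin length that is lost when two sets are joined.

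\begin{lemma}
Let $A$, $A'$ be disjoint, and let $J(|\q_i-\q_j|)/\theta\ge K>0$ for all $i\in A$, $j\in A'$. Then
\begin{equation}\label{merge}
\big\langle|\M_A|+|\M_{A'}|-|\M_{A\cup A'}|\big\rangle_q\le\frac3{2\sqrt K}.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=(\bnu\cdot\M_A)(\bnu\cdot\M_{A'})$. It is even in $\bnu$, so we may assume $h\nu^3\ge0$. Multiplying the weight by $e^{-2KX}$ replaces $J/\theta$ by $J/\theta-2K$ in the couplings (\ref{emb}) between $A$ and $A'$. Since $|J/\theta-2K|\le J/\theta$, fact (a) gives $\langle e^{-2KX}\rangle_q\le1$. Let $X_-=\max(-X,0)$. The inequality $e^z\ge ez$ yields
\begin{equation}\label{Xm}
\langle X_-\rangle_q\le\frac1{2eK}.
\end{equation}

Let $\varphi\in[0,\pi]$ be the angle between $\M_A$ and $\M_{A'}$, and let $\Pi=|\M_A||\M_{A'}|$. We average $X_-$ over $\bnu\in\mathbb S^2$. The squared projection of $\bnu$ onto the plane of the two vectors has mean $2/3$, and its azimuth $\phi$ is independent and uniform. The average therefore equals
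\[
\frac{2\Pi}3\int_0^{2\pi}\big(\cos\phi\cos(\phi-\varphi)\big)_-\frac{d\phi}{2\pi}=\frac\Pi{3\pi}(\sin\varphi-\varphi\cos\varphi).
\]

Denote the quantity inside the brackets in (\ref{merge}) by $\delta$. It vanishes if $\Pi=0$. Otherwise, the bounds $|\M_A|+|\M_{A'}|\ge2\sqrt\Pi$ and $|\M_{A\cup A'}|\ge2\sqrt\Pi\cos(\varphi/2)$ give
\[
\delta=\frac{2\Pi(1-\cos\varphi)}{|\M_A|+|\M_{A'}|+|\M_{A\cup A'}|}\le2\sqrt\Pi\,\Big(1-\cos\frac\varphi2\Big).
\]
The functions $4(1-\cos(\varphi/2))^2$ and $\sin\varphi-\varphi\cos\varphi$ vanish at zero. The ratio of their derivatives is $2(\sec(\varphi/2)-1)/\varphi$, which increases on $(0,\pi)$. Hence the ratio of the functions also increases, and it is at most its value $4/\pi$ at $\varphi=\pi$. Together with (\ref{Xm}), this gives
\[
\langle\delta^2\rangle_q\le\frac4\pi\cdot\frac{3\pi}{2eK}=\frac6{eK}<\frac9{4K}.\qedhere
\]
\end{proof}

We now apply the lemma on all scales. Enclose the reservoir in a cube of side $D=2R$, and divide the cube into cells $C$ of side $\ell=2^{-k}D$. Let $\M_C$ be the sum of the $\s_i$ in $C$.

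For $1\le l\le k$, there are $(D/r_l)^3$ dyadic cubes of side $r_l=2^l\ell$. Each is assembled from its eight subcubes by seven unions, for which we may take $K=J_*(\sqrt3r_l)/\theta$. The losses telescope:
\[
\sum_C\langle|\M_C|\rangle_q-\langle|\M|\rangle_q\le\frac{21}2D^3\sum_{l=1}^k\frac1{r_l^3}\sqrt{\frac\theta{J_*(\sqrt3r_l)}} .
\]
The function $J_*$ is nonincreasing, and $\int_t^{2t}r^{-4}dr=7/(24t^3)$. Therefore
\begin{equation}\label{scales}
\sum_C\langle|\M_C|\rangle_q-\langle|\M|\rangle_q\le108\sqrt3\,D^3\int_{2\sqrt3\ell}^\infty\sqrt{\frac\theta{J_*(r)}}\,\frac{dr}{r^4}.
\end{equation}

It remains to relate the length of $\M$ to its projection on the axis. At fixed positions, all factors in (\ref{W}) except $e^{hM^3}$ are invariant under a common rotation of the spins. Averaging over this rotation, we get for $h>0$
\begin{equation}\label{axis}
\langle M^3\rangle_q=\big\langle|\M|L(h|\M|)\big\rangle_q\ge\langle|\M|\rangle_q-\frac1h .
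\end{equation}

\begin{proof}[Proof of Theorem 1]
By symmetry, we may take $h>0$. We have $d=\sqrt3DN^{-1/3}$. Choose $k$ such that $\sqrt3\ell\le d<2\sqrt3\ell$. Since $D^3=Nd^3/(3\sqrt3)$, the right hand side of (\ref{scales}) is at most $12N\sqrt{\theta/J_\eff(d)}$.

Inside each cell, join the particles one at a time. This takes at most $N$ unions in total, each with $K=J_*(d)/\theta\ge J_\eff(d)/\theta$. So
\[
N-\sum_C\langle|\M_C|\rangle_q\le\frac32N\sqrt{\theta/J_\eff(d)} .
\]
Adding the two estimates and using (\ref{axis}), we obtain (\ref{T1}) at fixed positions. The bound does not depend on the positions, so it survives averaging over them.
\end{proof}

Thus the gas has a spontaneous polarization for $\theta<(2/27)^2J_\eff(d)$. As the volume grows, $P$ develops a jump on the line $\hbar\Sigma\Omega+\mu_mB=0$. This is a first-order transition under the combined action of rotation and field.

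\section{Thermodynamics of spin}

We next turn to a weak interaction of large range $\gamma^{-1}$, for which the thermodynamics can be computed. Fix $3<\sigma<6$, $J_1>0$ and $\kappa>1$. Let $g(\q)$ be the probability density proportional to $(1+|\q|^2)^{-\sigma/2}$, and put $g_\gamma(\q)=\gamma^3g(\gamma\q)$. We take
\begin{equation}\label{Kac}
J=J_1\,g_\gamma*g_\gamma,\qquad U=\kappa\sum_{i<j}J(|\q_i-\q_j|),\qquad \alpha=J_1/\theta .
\end{equation}
The pair energy $J(\kappa-\s_i\cdot\s_j)$ is integrable and nonnegative. The thermodynamic limit is always taken at fixed $\gamma$.

We begin with the homogeneous equation of state, which is of the standard mean-field type \cite{HI}. For $0\le u\le1$, let $I(u)=\sup_{b\ge0}(bu-\Lambda(b))$, and set
\begin{equation}\label{p}
p(\mu,t)=\max_{\rho\ge0,\ 0\le u\le1}\Big\{\rho\big(\mu+1-\ln\rho-I(u)+tu\big)-\frac\alpha2\rho^2(\kappa-u^2)\Big\}.
\end{equation}
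To solve this problem at $t=0$, we need the inequality
\begin{equation}\label{Cohen}
L-bL'>L^3,\qquad b>0 .
\end{equation}
Because $L'=1-L^2-2L/b$, it is equivalent to $F(b)=\beta(L(b))-b>0$, where $\beta(u)=u(3-u^2)/(1-u^2)$ is Cohen's approximation to the inverse of $L$ \cite{Cohen}. Near zero, $F=b^3/135+O(b^5)$. At a positive zero of $F$, with $u=L(b)$, we would have
\[
\beta'(u)=\frac{3+u^4}{(1-u^2)^2},\qquad L'=\frac{(1-u^2)^2}{3-u^2},\qquad F'=\frac{3+u^4}{3-u^2}-1>0 .
\]
This is impossible at the first such zero, so (\ref{Cohen}) holds.

By (\ref{Cohen}), the ratio $b/L(b)$ increases strictly from $3$ to $\infty$. Also, $I'(L(b))=b$. Hence, for given $\rho>0$, the maximum over $u$ is attained only at
\begin{equation}\label{eos1}
u=L(b),\qquad b=0\ \text{ if }\alpha\rho\le3,\qquad \frac b{L(b)}=\alpha\rho\ \text{ if }\alpha\rho>3 .
\end{equation}
Stationarity in $\rho$ then gives
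\begin{equation}\label{eos2}
\mu=\ln\rho+\alpha\kappa\rho-\Lambda(b),\qquad p(\mu,0)=\rho+\frac\alpha2\rho^2(\kappa-u^2).
\end{equation}
For $\alpha\rho>3$, inequality (\ref{Cohen}) shows that $d\Lambda(b)/d\rho=\alpha L^3/(L-bL')<\alpha$. So $\mu$ increases continuously and strictly from $-\infty$ to $\infty$ with $\rho$. The maximizer $(\rho(\mu),u(\mu))$ is therefore unique and continuous in $\mu$.

The variable $v$ is uniformly distributed on $[0,1]$ over the reservoir. Define $\mu_0$ and the profiles by
\begin{equation}\label{prof}
\rho_v=\rho(\mu_0+yv),\qquad u_v=u(\mu_0+yv),\qquad \int_0^1\rho_v\,dv=n .
\end{equation}
We write $X\simeq X_\infty$ if $\lim_{\gamma\to0}\limsup_{R\to\infty}|X-X_\infty|=0$, with the inner limit understood as in (\ref{TL}).

\begin{theorem}
For the interaction (\ref{Kac}) and every Lipschitz function $\psi$ on $[0,1]$,
\begin{align}
\frac1V\ln Q&\simeq\int_0^1p(\mu_0+yv,0)\,dv-\mu_0n,\label{T2a}\\
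\frac1N\Big\langle\sum_i\psi(v(\q_i))\,s_i^3\Big\rangle&\simeq\frac1n\int_0^1\psi(v)\rho_vu_v\,dv .\label{T2b}
\end{align}
In particular, if $P_\infty=n^{-1}\int_0^1\rho_vu_v\,dv$ is positive, the gas has a spontaneous polarization for all sufficiently small $\gamma>0$.
\end{theorem}

Formula (\ref{T2b}) is not a consequence of the limiting thermodynamic potential alone, because $h$ tends to zero before $\gamma$ does. Mean-field estimates control only the local length of the spin density. Its direction across the reservoir is controlled by (\ref{scales}).

\begin{proof}
Below, $o(\cdot)$ refers to $R\to\infty$ at fixed $\gamma$. Constants $c$ do not depend on $R$ or $\gamma$.

\emph{Step 1. Lower bound on $Q$.} Apply Jensen's inequality with independent particles of density $\rho_v\exp(b_vs^3-\Lambda(b_v))/(nV)$, where $L(b_v)=u_v$. The profiles are continuous functions of $\q/R$, and $J$ is integrable. So the pair energy converges to its local form by dominated convergence. With Stirling's formula, we get
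\begin{equation}\label{low}
\frac{\ln Q}V\ge\int_0^1\Big[\rho_v\big(1-\ln\rho_v-I(u_v)+yv\big)-\frac\alpha2\rho_v^2(\kappa-u_v^2)\Big]dv-o(1).
\end{equation}
The integral equals the right hand side of (\ref{T2a}).

\emph{Step 2. Coarse graining.} Choose the cells of Section 3 with $\gamma^{-3/4}\le\ell<2\gamma^{-3/4}$. Let $N_C$ be the number of particles in $C$. Define the step functions $\rho_\ell=N_C/\ell^3$ and $\M_\ell=\M_C/\ell^3$ on each cell, extended by zero. Put
\[
\tilde\rho=g_\gamma*\rho_\ell,\quad\tilde\M=g_\gamma*\M_\ell,\quad
\bar\rho=\sum_ig_\gamma(\cdot-\q_i),\quad\bar\M=\sum_ig_\gamma(\cdot-\q_i)\s_i .
\]
The interaction energy is
\[
\frac1\theta\sum_{i<j}J(\kappa-\s_i\cdot\s_j)=\frac\alpha2\int(\kappa\bar\rho^2-|\bar\M|^2)\,d\q-\frac{(\kappa-1)NJ(0)}{2\theta},
\]
and the last term is $O(\gamma^3)N$.

Since $|\nabla\ln g|\le3$, we have $|\bar\rho-\tilde\rho|\le\varepsilon\tilde\rho$ and $|\bar\M-\tilde\M|\le\varepsilon\tilde\rho$, where $\varepsilon=\exp(6\sqrt3\gamma^{1/4})-1$. Also, $|\tilde\M|\le\tilde\rho$. Hence
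\[
\kappa\bar\rho^2-|\bar\M|^2\ge\kappa_\varepsilon\tilde\rho^2-|\tilde\M|^2,\qquad\kappa_\varepsilon=\kappa(1-\varepsilon)^2-2\varepsilon-\varepsilon^2 .
\]
We take $\gamma$ so small that $\varepsilon<1$ and $\kappa_\varepsilon>1$.

The functions $v$ and $\psi(v)$ change by at most $c\min(1,|\q-\q'|/R)$ between two points. Thus, uniformly in the configuration,
\begin{equation}\label{smear}
\begin{gathered}
\sum_iv(\q_i)=\int v\tilde\rho\,d\q+o(N),\\
\sum_i\psi(v(\q_i))s_i^3=\int\psi(v)\tilde M^3d\q+o(N).
\end{gathered}
\end{equation}
Introduce $Y=\int\psi(v)|\tilde\M|\,d\q$ and $Q(t)=Q\langle e^{tY}\rangle$, with $|t|\le1$. Using $\int\tilde\rho\,d\q=N$ and $hM^3=o(N)$, we obtain
\begin{equation}\label{up1}
\begin{gathered}
\ln W+tY\le-\mu_0N+c\gamma^3N+o(N)+\int_{\mathbb R^3}T\,d\q,\\
T=(\mu_0+yv)\tilde\rho+t\psi|\tilde\M|-\frac\alpha2(\kappa_\varepsilon\tilde\rho^2-|\tilde\M|^2).
\end{gathered}
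\end{equation}

\emph{Step 3. Upper bound on $Q(t)$.} Let $I_\varepsilon(u)=\max_{0\le b\le1/\varepsilon}(bu-\Lambda(b))$. Define $p_\varepsilon$ by (\ref{p}) with $I_\varepsilon$, $\kappa_\varepsilon$ in place of $I$, $\kappa$. The function
\[
G(\rho,\M)=\rho(\ln\rho-1)+\rho I_\varepsilon(|\M|/\rho),\qquad G(0,0)=0,
\]
is convex on the cone $|\M|\le\rho$, because its last term is a maximum of the convex functions $b|\M|-\rho\Lambda(b)$. Put $G_\ell=G(\rho_\ell,\M_\ell)$. Inside the reservoir, the definition of $p_\varepsilon$ and Jensen's inequality give
\[
T\le p_\varepsilon(\mu_0+yv,t\psi)+G(\tilde\rho,\tilde\M)\le p_\varepsilon(\mu_0+yv,t\psi)+g_\gamma*G_\ell .
\]
Outside the reservoir, we use $T\le a\tilde\rho$ with $a=|\mu_0|+y+\max|\psi|$. Let $\chi$ be the indicator of the union of the cells that meet the reservoir. Then $a\rho_\ell\le G_\ell+e^a\chi$, so $T\le g_\gamma*G_\ell+e^ag_\gamma*\chi$. The integral of $g_\gamma*\chi$ over the exterior is $o(V)$. Therefore
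\begin{equation}\label{up2}
\int T\,d\q\le V\int_0^1p_\varepsilon(\mu_0+yv,t\psi)\,dv+\int G_\ell\,d\q+o(V).
\end{equation}

Only the term with $G_\ell$ depends on the configuration. Integrating over positions at given occupation numbers, and using $k^ke^{-k}\le k!$, we find
\[
\frac1{N!}\int e^{\int G_\ell}\prod_id\q_i\,d\s_i\le\sum_{\sum N_C=N}\ \prod_Cz_{N_C}.
\]
Here $z_0=1$, and $z_k$ is the mean of $\exp(kI_\varepsilon(|\M|/k))$ for a sum $\M$ of $k$ independent uniform unit vectors.

The function $b\mapsto b|\M|-k\Lambda(b)$ has Lipschitz constant $k$. Restricting $b$ to multiples of $1/k$ thus lowers its maximum by at most $1$. Further, $e^z\le(1+2z)\sinh z/z$ for $z\ge0$, and the mean of $\sinh(b|\M|)/(b|\M|)$ is $e^{k\Lambda(b)}$. Summing over the allowed $b$, we get
\[
z_k\le e(1+k/\varepsilon)(1+2k/\varepsilon),\qquad\sum_{k\ge0}e^{-\varepsilon k}z_k\le c\varepsilon^{-5}.
\]
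Insert $1=e^{\varepsilon N}\prod_Ce^{-\varepsilon N_C}$ and drop the constraint on $\sum N_C$. The sum over occupation numbers is then at most $e^{\varepsilon N}(c\varepsilon^{-5})^{(D/\ell)^3}$. Its logarithm is at most $cV(\varepsilon+\gamma^{9/4}|\ln\varepsilon|)$ for small $\gamma$.

As $\varepsilon\to0$, the continuous functions maximized in $p_\varepsilon$ decrease to the one in (\ref{p}). All maxima are attained in the compact set $\rho\le e^{a+1}$, $0\le u\le1$. Hence $p_\varepsilon\to p$, with $0\le p_\varepsilon\le e^a$. From (\ref{up1}) and (\ref{up2}), we conclude that
\begin{equation}\label{up}
\limsup_{\gamma\to0}\limsup_{R\to\infty}\frac{\ln Q(t)}V\le\int_0^1p(\mu_0+yv,t\psi(v))\,dv-\mu_0n .
\end{equation}
At $t=0$, this and (\ref{low}) prove (\ref{T2a}).

\emph{Step 4. Length of the spin density.} Jensen's inequality gives $t\langle Y\rangle\le\ln Q(t)-\ln Q$. By (\ref{low}) and (\ref{up}),
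\[
\limsup_{\gamma\to0}\limsup_{R\to\infty}\frac{t\langle Y\rangle}V\le\int_0^1\big[p(\mu_0+yv,t\psi)-p(\mu_0+yv,0)\big]dv .
\]
The maximizer in (\ref{p}) is unique at $t=0$. By compactness and upper semicontinuity, the maximizers converge to it as $t\to0$. So $p$ is differentiable in $t$ at zero, with derivative $\rho u$, and the difference quotients are bounded. Divide by $|t|$ and let $t\to0$ from either side. The result is
\begin{equation}\label{Y}
\langle Y\rangle/V\simeq\int_0^1\psi\rho_vu_v\,dv .
\end{equation}

\emph{Step 5. Direction of the spin density.} Restricting the convolution in (\ref{Kac}) to a ball of radius $\gamma^{-1}$ gives $J_*(r)\ge c^{-1}\gamma^3(1+\gamma r)^{-\sigma}$. Since $\sigma<6$, the right hand side of (\ref{scales}) is at most
\[
cV\gamma^{-3/2}(\ell^{-3}+\gamma^3)\le c'V\gamma^{3/4}.
\]
We have $\int\tilde\M\,d\q=\M$ and $\int|\tilde\M|\,d\q\le\sum_C|\M_C|$. Thus (\ref{scales}) and (\ref{axis}) imply
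\[
\Big\langle\int(|\tilde\M|-\tilde M^3)\,d\q\Big\rangle\le c'V\gamma^{3/4}+\frac1h .
\]
The integrand is nonnegative, and $1/h=o(V)$. We may therefore replace $|\tilde\M|$ by $\tilde M^3$ in (\ref{Y}). Together with (\ref{smear}), this proves (\ref{T2b}).
\end{proof}

Formulas (\ref{Phi}) and (\ref{T2a}) give the thermodynamic potential. According to (\ref{T2b}), the limiting profile is polarized exactly where $\mu_0+yv$ exceeds $\mu_c=\ln(3/\alpha)+3\kappa$.

Suppose that $\alpha n<3$, so that $P_\infty=0$ at rest. The chemical potential at the wall, $\mu_w=\mu_0+y$, solves $\int_0^1\rho(\mu_w-yv)\,dv=n$. It therefore increases strictly and without bound with $y$, and reaches $\mu_c$ at a unique value $y_c$. Let $w/\alpha$ be the density on the axis at this point. From (\ref{eos2}) and the identity $ny=p(\mu_w,0)-p(\mu_0,0)$, we get
\begin{equation}\label{yc}
y_c=\ln\frac3w+\kappa(3-w),\qquad\alpha ny_c=(3-w)\Big(1+\frac\kappa2(3+w)\Big).
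\end{equation}
These equations determine $w\in(0,\alpha n)$ and the critical angular velocity
\begin{equation}\label{Oc}
\Omega_c=\frac1R\sqrt{\frac{2\theta y_c}m}.
\end{equation}
Above $\Omega_c$, centrifugal compression creates a ferromagnetic shell at the wall.

The onset of polarization follows from the expansions $\alpha\rho=3+b^2/5+O(b^4)$ and $\mu-\mu_c=(2\kappa-1)b^2/10+O(b^4)$. Since $\alpha\rho u=b$, for $y$ slightly above $y_c$ we have $P_\infty=(\alpha ny)^{-1}\int_{\mu_c}^{\mu_w}b\,d\mu$. Differentiating the identity for $ny$ gives $d\mu_w/dy=(\alpha n-w)/(3-w)$ at $y_c$. As $y\to y_c+0$, we obtain
\begin{equation}\label{onset}
P_\infty\sim\frac2{3\alpha ny_c}\sqrt{\frac{10}{2\kappa-1}}\left(\frac{\alpha n-w}{3-w}\right)^{3/2}(y-y_c)^{3/2}.
\end{equation}
The exponent has a simple origin. The thickness of the shell grows linearly in $y-y_c$, and its local polarization grows as the square root.

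\section{Comparison with ideal gas}

The polarization of the ideal gas is of order $h$. To establish a phase transition at finite range, we must show that this behavior persists in a dilute, slowly rotating interacting gas.

\begin{theorem}
For the interaction (\ref{Kac}) and $h\ge0$, put $\zeta=\alpha ne^{y+h}$ and $\xi=e^{y+h+(\kappa+1)\zeta}$. If $\alpha n\xi<1$, then for every $\gamma$ and $R$
\begin{equation}\label{T3}
0\le P\le\frac{\xi h}{1-\alpha n\xi}.
\end{equation}
\end{theorem}

\begin{proof}
Let $X_k$ be the integral of the weight (\ref{W}) for $k$ particles. The one-particle factor $f=e^{yv+hs^3}$ satisfies $f\le e^{y+h}$ and $\int f\,d\q\,d\s\ge V$. The pair energy lies between $0$ and $(\kappa+1)J$. Jensen's inequality for the added particle therefore gives $X_{k+1}\ge X_kVe^{-(\kappa+1)\zeta}$ for $k<N$.

Dropping all interactions that involve $k$ chosen particles, we see that the joint density of their positions is at most
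\[
e^{k(y+h)}X_{N-k}/X_N\le(\xi/V)^k .
\]
Apply facts (b) and (c) to the model (\ref{emb}), with $\bnu$ along the third axis, and use $t_i\le1$. There are at most $N^k$ sequences with $k$ steps starting from a given particle. Averaging over positions and using $\int J\,d\q=\alpha\theta$, we get
\[
0\le P\le h\sum_{k\ge0}N^k(\xi/V)^{k+1}V\alpha^k=\frac{\xi h}{1-\alpha n\xi}.\qedhere
\]
\end{proof}

Now assume that $\alpha n\,e^{(\kappa+1)\alpha n}<1$. Theorem 3 provides $y_1>0$ such that $P\to0$ in the thermodynamic limit for all $y<y_1$ and all $\gamma$. Fix any $y_2>y_c$. By Theorem 2, there is $\gamma_0>0$ such that $\liminf P>0$ at $y=y_2$ whenever $0<\gamma<\gamma_0$. Hence, for each such $\gamma$, \emph{the gas passes from a paramagnetic to a ferromagnetic state when only the rotation speed is changed}. The temperature and the mean concentration stay fixed, and no magnetic field is needed.

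The ideal-gas behavior can also survive at every temperature if the exchange decays too fast. Suppose that $J(r)\le cr^{-\sigma}$ for $r\ge1$, with $\sigma>6$. For an integer $k$, put $d_k=(k/n)^{1/3}$. Choose $U$ to confine $k$ particles to each ball of radius $d_k/4$ that lies in the reservoir and is centered on the lattice $d_k\mathbb Z^3$. The mean concentration tends to $n$.

In the model (\ref{emb}) with $\bnu$ along the axis, raise the couplings inside each ball to infinity. By (b), this can only increase the polarization. Each ball becomes a single Ising spin in a field at most $kh$. The sum of its couplings to the other balls is at most
\[
\frac{ck^2}\theta\sum_{\boldsymbol z\in\mathbb Z^3\setminus0}\Big(\frac{d_k|\boldsymbol z|}2\Big)^{-\sigma}=O(k^{2-\sigma/3}).
\]
For any $\theta>0$, this is less than $1/2$ when $k$ is large. Fact (c) then gives $P\le2kh\to0$. So no bound of the type (\ref{T1}), valid for all $U$, can give order when $\sigma>6$.

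Finally, we compare the magnitudes. For the values $x\approx10^{-12}$ and $N=10^{17}$ discussed in \cite{BKN}, and $\Sigma$ of order unity, the ideal gas has $P\approx x\Sigma/3$. For the same values, Theorem 1 gives $P\ge1/2-10^{-5}/\Sigma$ whenever $\theta\le J_\eff(d)/729$. The reason is seen in (\ref{axis}). An ordered gas responds to rotation as a single spin, so the relevant parameter is $Nx\Sigma$ instead of $x\Sigma$.

\section{Results}

We have extended the theory of chiral effects in the classical spinning gas to interacting particles. If the ferromagnetic exchange has a tail $r^{-\sigma}$ with $\sigma<6$, the polarization obeys the explicit bound (\ref{T1}). It stays close to saturation at low temperature, although the coupling of a single spin to rotation vanishes in the thermodynamic limit. The bound holds for every spin $\Sigma>0$ and for all spin-independent forces. In this generality, the exponent $6$ cannot be increased.

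For the interaction (\ref{Kac}), we have proved a rotation-induced ferromagnetic transition at large but finite range. When the range subsequently tends to infinity, the thermodynamic potential and the polarization profile are given by (\ref{T2a}) and (\ref{T2b}). The critical angular velocity is determined by (\ref{yc}) and (\ref{Oc}), and the polarization sets in according to (\ref{onset}).

Several questions are not settled here. For $y_1\le y\le y_c$, we have shown that the spontaneous polarization tends to zero with $\gamma$, but not that it vanishes at finite $\gamma$. The exponent $3/2$ is likewise established only in the limit $\gamma\to0$. Our method gives no order for $\sigma\ge6$, including compactly supported exchange, where information on the spatial distribution of particles would be needed. Quantum spins and relativistic motion are natural subjects for further study.

\renewcommand\refname{Bibliography}
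\end{document}
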